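# Dependent products and univalent universes in homotopical inverse diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapulkin and Lumsdaine construct a model of type theory from the homotopical diagrams of shape $(I,W)$ in a given model. They show that it has Π-types when every arrow of $I$ lies in $W$. We determine exactly the shapes for which Π-types always exist, by a homotopical condition on the coslices of $I$. If the condition fails, then for one fixed base model the homotopical diagrams admit no Π-types with the η-rule at all. If it holds, univalent universes lift as well. The condition is undecidable, even for finite posets.

## 1. Introduction

Let $\mathbf C$ be a category with attributes (CwA) with identity types, and let $(I,W)$ be an ordered homotopical inverse category. Write $\mathbf C^I$ for the CwA of all $I$-diagrams and Reedy types. Write $\mathbf C^I_W$ for its full sub-CwA of homotopical diagrams and types. As in [KL], $\Pi_\eta$ means Π-types with judgemental β- and η-rules, and $\Pi_{\rm ext}$ means $\Pi_\eta$ with function extensionality.

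### Previous results

Kapulkin and Lumsdaine [KL, Theorem 7.1] prove that $\mathbf C^I_W$ inherits identity, Σ- and unit types. They also prove that it inherits $\Pi_{\rm ext}$-types **if every arrow of $I$ is in $W$**. They leave three questions open [KL, Remark 7.4(3),(4)]:

- For which other shapes is $\mathbf C^I_W$ closed under the Π-types of $\mathbf C^I$?
- When it is not closed, can it carry different Π-types for general $\mathbf C$?
- Do univalent universes lift to $\mathbf C^I_W$?

The best result I know on the first question is due to Kapulkin and Li [KLi1, Theorem 3.5], who work in an axiomatic setting of categories with fibrations. They prove closure under the following sufficient condition: for each non-identity $w:i\to j$ in $W$, either all arrows out of $i$ are in $W$, or $w$ is initial among the non-identity arrows out of $i$. Fiore, Kapulkin and Li [FKL] give sufficient conditions for the strict variant, in which $W$ is sent to isomorphisms.

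Shulman [Sh] lifts univalent universes when $W$ is trivial; see also [KLi2]. The particular shape of a span of equivalences appears syntactically in univalent parametricity [TTS].

### New results

Let $\mathcal H=I[W^{-1}]$ be the ordinary localization. Write $i\preceq k$ if there is a morphism $i\to k$ in $\mathcal H$. The equivalence classes of this preorder, regarded as full subcategories of $I$, are the **strata**. An arrow of $I$ is **horizontal** if it lies in a stratum. Every arrow of $W$ is horizontal. For an object $i$ and a stratum $S$, let $i/S$ be the comma category of arrows from $i$ to objects of $S$.

**Definition.** The pair $(I,W)$ is **equisingular** if:

- **(E1)** every horizontal arrow becomes invertible in $\mathcal H$;
- **(E2)** for every $w:i\to j$ in $W$ and every stratum $S$, precomposition $j/S\to i/S$ induces a weak homotopy equivalence of nerves.

**Theorem A.** *The following are equivalent.*

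1. *$(I,W)$ is equisingular.*
2. *For every CwA $\mathbf C$ with $\mathsf{Id}$- and $\Pi_{\rm ext}$-types, $\mathbf C^I_W$ is closed under the Π-types of $\mathbf C^I$, and hence has $\Pi_{\rm ext}$-types.*
3. *For every such $\mathbf C$, the CwA $\mathbf C^I_W$ admits some $\Pi_\eta$-structure, not assumed to be related to that of $\mathbf C^I$.*
4. *$\mathbf T^I_W$ admits some $\Pi_\eta$-structure, where $\mathbf T$ is the fixed CwA of §5.1.*
5. *Whenever $B\to A\to\Gamma\to1$ are Reedy fibrations between homotopical $I$-diagrams of simplicial sets, the dependent product $\Pi_AB$ over $\Gamma$ is homotopical.*

A **universe** is a pair $U\in\mathrm{Ty}(1)$, $\mathrm{El}\in\mathrm{Ty}(1.U)$. A type is **$U$-small** if it equals a reindexing of $\mathrm{El}$. The universe is **closed** if its small types are closed under unit, Σ-, identity and Π-types. Applying closure to generic instances, such as the context $(a:U,\ b:\mathrm{El}\,a\to U)$, gives operations on codes that commute strictly with substitution and with $\mathrm{El}$. Write $U\in U'$ if $U$ and all $U$-small types are $U'$-small.

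**Theorem B.** *Let $(I,W)$ be equisingular. Let $\mathbf C$ have unit, Σ-, identity and $\Pi_{\rm ext}$-types, and a closed univalent universe $U$. Then $\mathbf C^I_W$ has a closed univalent universe $V$. Its small types are exactly the homotopical Reedy types all of whose components are $U$-small. If $U\in U'$ are two such universes, then $V\in V'$.*

**Corollary C.** *No algorithm decides whether a finite homotopical poset satisfies the conditions of Theorem A.*

The theorem of [KLi1] applies to simplicial sets, so the shapes it covers are equisingular by (5)⇒(1). Section 7 gives infinitely many equisingular shapes that it does not cover.

The negative half of Theorem A uses the η-rule, which is part of $\Pi_{\rm ext}$ in [KL]. It does not exclude Π-types on other shapes for special base models such as $\mathbf{Set}$.

## 2. Background

We use the definitions of [KL] and a classical metatheory. Inverse categories are small. As the constructions of [KL] require, each object has finitely many outgoing arrows. From now on $\mathbf C$ has $\mathsf{Id}$- and $\Pi_{\rm ext}$-types.

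### 2.1. Contexts

In any CwA with $\Pi_\eta$-structure, and for any $f:\Delta\to\Gamma$, evaluation gives a bijection

$$\{\text{lifts of }f\text{ to }\Gamma.\Pi[A,B]\}\ \cong\ \{\text{maps }\Delta.f^*A\to\Gamma.A.B\text{ over }\Gamma.A\}.\tag{$*$}$$

The *fibrant slice* $\mathbf C(\Gamma)$ consists of the context extensions of $\Gamma$ and the maps over $\Gamma$. Its *fibrations* are the maps isomorphic to composites of dependent projections. Its *equivalences* are the homotopy equivalences.

**(F1)** ([AKL]; [Sh, §3].) A fibrant slice is a category of fibrant objects. Its homotopy category is its quotient by the homotopy relation, which may be computed with any path object. In particular, the maps inverted there are exactly the equivalences. If $p$ is a fibration and $pf\simeq g$, then $f\simeq f'$ for some $f'$ with $pf'=g$. Reindexing preserves fibrations, homotopies and equivalences.

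We write $[-,-]$ for hom-sets in homotopy categories.

A map $f:\Delta'\to\Delta$ of arbitrary contexts is an *equivalence* if, for each extension $A$ of $\Delta$, it has two lifting properties.

- Every type over $\Delta'.f^*A$ is equivalent to the reindexing of a type over $\Delta.A$.
- For every type $B$ over $\Delta.A$, each section of $f^*B$ is homotopic to the reindexing of a section of $B$.

Within a fibrant slice, the two notions of equivalence agree [KL, Lemma 2.22].

### 2.2. Diagrams

A Reedy type $A$ over a diagram $\Gamma$ has matching objects $M_iA=\Gamma_i.A_{\partial i}$ and components $A_i\in\mathrm{Ty}(M_iA)$. We have
$$(\Gamma.A)_i=M_iA.A_i=\Gamma_i.A_{\mathbf yi}.$$
Its *comparison map* at $v:i\to k$ is the map $A_{\mathbf yi}\to\Gamma_v^*A_{\mathbf yk}$ in $\mathbf C(\Gamma_i)$. We use the same language for extensions. A diagram is *homotopical* if it sends $W$ to equivalences. A type is *homotopical* if its comparison maps at arrows of $W$ are equivalences.

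**(F2)** ([KL, §4, summarized in Proposition 4.20].) The CwA $\mathbf C^I$ has $\mathsf{Id}$- and $\Pi_{\rm ext}$-types, and has unit and Σ-types if $\mathbf C$ does. Their components are built from the components of the arguments by reindexing and by the corresponding type formers of $\mathbf C$. In particular, $\Pi[A,B]_i=\Pi[A_{\mathbf yi},e^*B_i]$, where $e$ is given by evaluation at lower levels. Restriction along an ordered discrete opfibration strictly preserves all this structure.

Each coslice $i/I$ is a finite inverse category. With the induced orderings, the projection $i/I\to I$ and the precomposition functors $j/I\to i/I$ are ordered discrete opfibrations.

**(F3)** ([KL, Lemmas 4.9, 4.10, 4.12].) A map in a fibrant slice of $\mathbf C^I$ is an equivalence if and only if it is a levelwise equivalence. Reedy limits of equivalences are equivalences. A projection $\Gamma.T\to\Gamma$ is an equivalence if and only if every $(\Gamma.T)_i\to M_iT$ is one.

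**(F4)** ([KL, Propositions 5.4, 5.9].) An extension $A$ of a homotopical diagram $\Gamma$ is homotopical if and only if $\Gamma.A$ is. The sub-CwA $\mathbf C^I_W$ is closed under identity types, and under unit and Σ-types when these exist.

Let $\mathcal E$ be a fibrant slice and $J$ a finite ordered inverse category. Taking context extensions as types makes $\mathcal E$ a CwA with $\mathsf{Id}$- and $\Pi_{\rm ext}$-types [KL, 2.17, 2.18, 2.28]. Its Reedy types are, up to isomorphism, the Reedy fibrations. The preceding facts and [KL, 2.18, 2.29] therefore give the following.

**(F5)** The category $\mathcal E^J_R$ of Reedy fibrant diagrams, with levelwise equivalences, has the properties in (F1). It has exponentials, whose universal property holds in all of $\mathcal E^J$. Each functor $(-)^X$ preserves Reedy fibrations and equivalences. Restriction along ordered discrete opfibrations preserves exponentials.

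### 2.3. Homotopy theory

Let $L$ denote ∞-categorical localization. We use three published theorems.

**(F6)** (Cisinski [Ci, Theorems 7.4.20, 7.5.18, 7.6.17].) For a category of fibrant objects $\mathcal E$ and a finite inverse category $J$, the canonical functors
$$L(\mathcal E^J_R)\to L(\mathcal E^J)\to\mathrm{Fun}(J,L\mathcal E)$$
are equivalences.

**(F7)** (Mazel-Gee [MG, Theorem 3.8].) Let $J$ be a category with a wide subcategory of marked arrows. Let $R_n(J)$ be the category of functors $[n]\to J$ and natural transformations with marked components. The complete Segal space generated by Rezk's classification diagram $[n]\mapsto NR_n(J)$ naturally presents $LJ$. Hence a functor preserving marked arrows and inducing weak homotopy equivalences on all $R_n$ induces an equivalence of localizations.

**(F8)** (Quillen [Q, Corollary to Theorem B].) If all reindexing functors of a Grothendieck fibration are weak homotopy equivalences, then its fibres compute the homotopy fibres of its nerve.

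## 3. Invariance of coslices

In this section $(I,W)$ is equisingular. Fix $w:i\to j$ in $W$, and put
$$J=i/I,\qquad J'=j/I,\qquad u=(-\circ w):J'\to J.$$
An arrow of a coslice is **marked** if it lies over a horizontal arrow. A diagram on a coslice is **constructible** if it sends marked arrows to equivalences.

**Proposition 3.1.** *The functor $u$ induces an equivalence $LJ'\to LJ$ of the localizations at the marked arrows.*

*Proof.* Put $D(k)=\coprod_S k/S$. Its objects are the arrows out of $k$, and its morphisms are the horizontal arrows under $k$. By (E2), the functor $k\mapsto ND(k)$ from $I^{\rm op}$ to the homotopy category of spaces inverts $W$. By (E1), it inverts every horizontal arrow.

We show by induction that $R_n(u)$ is a weak homotopy equivalence. For $n=0$ it is the map $D(j)\to D(i)$.

For $n>0$, consider the functor $R_n(J)\to R_{n-1}(J)$ that forgets the last object of a chain. It is a Grothendieck fibration, whose cartesian lifts keep the last object fixed and precompose the last arrow. Its fibre over a chain ending at $i\to k$ is $D(k)$. Its reindexing functors are the maps $D(k)\to D(k')$ induced by horizontal arrows $k'\to k$, so they are weak homotopy equivalences. By (F8), the fibres are homotopy fibres.

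The same holds for $J'$. The functor $R_n(u)$ is an isomorphism on fibres, and it lies over the weak homotopy equivalence $R_{n-1}(u)$. Hence it is a weak homotopy equivalence. Now apply (F7). ∎

**Corollary 3.2.** *For every fibrant slice $\mathcal E$, restriction $u^*$ is an equivalence between the full subcategories of constructible diagrams in $\mathrm{Ho}(\mathcal E^J)$ and $\mathrm{Ho}(\mathcal E^{J'})$.*

*Proof.* By (F1), a diagram is constructible exactly when its image in $\mathrm{Fun}(J,L\mathcal E)$ inverts the marked arrows. So (F6) identifies the functor in question with the functor induced on homotopy categories by
$$\mathrm{Fun}(LJ,L\mathcal E)\to\mathrm{Fun}(LJ',L\mathcal E).$$
Apply Proposition 3.1. ∎

To use this, we must know that homotopical types respect all horizontal arrows, and not only those in $W$. This needs an argument, because the base contexts need not lie in a fibrant slice.

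**Lemma 3.3.** *An equivalence of contexts $f:\Delta'\to\Delta$ induces an equivalence of categories $f^*:\mathrm{Ho}\,\mathbf C(\Delta)\to\mathrm{Ho}\,\mathbf C(\Delta')$.*

*Proof.* This is the usual induction on the length of extensions; compare [KL18].

First, sections of extensions lift up to homotopy. Let $(b_0,b_1)$ be a section of $f^*(B_0.B_1)$, where $B_1$ is a single type. By induction, choose $b_0'$ with $f^*b_0'\simeq b_0$. By homotopy lifting, $(b_0,b_1)$ is homotopic to a section of the form $(f^*b_0',b_1'')$. Now lift $b_1''$ by the definition of equivalence.

Maps and homotopies are sections of extensions, so $f^*$ is full and faithful.

For essential surjectivity, consider an extension $A_0.A_1$ of $\Delta'$, with $A_1$ a single type. By induction, choose an equivalence $e:f^*A_0'\to A_0$. Lift $e^*A_1$, up to equivalence, to a type $A_1'$. Then $f^*(A_0'.A_1')\simeq A_0.A_1$ by right properness. ∎

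**Lemma 3.4.** *Let $A$ be a homotopical extension of a homotopical diagram $\Gamma$. Its comparison map at every horizontal arrow $v:k\to l$ is an equivalence.*

*Proof.* Put $f=\Gamma_v$ and $g=(\Gamma.A)_v$. Regard $\mathrm{Ho}\,\mathbf C(-)$ as taking values in categories and isomorphism classes of functors. By Lemma 3.3, its composites with $\Gamma$ and with $\Gamma.A$ invert $W$. By (E1) they invert $v$. So $f^*$ and $g^*$ are equivalences of homotopy categories.

Write $c:X'\to f^*X$ for the comparison map, where $X'=A_{\mathbf yk}$ and $X=A_{\mathbf yl}$. Since $f^*$ is essentially surjective and full, there are a map $p:Y\to X$ in $\mathbf C(\Gamma_l)$ and an equivalence $e:X'\to f^*Y$ with $f^*p\circ e\simeq c$. After factoring $p$, we may assume it is a projection $X.D\to X$. By homotopy lifting, we may assume $f^*p\circ e=c$.

Now $e$ amounts to a section of $g^*D$. Since $g^*$ is full, this section is homotopic to $g^*s$ for some section $s$ of $p$. Thus
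$$e\simeq f^*s\circ c=f^*s\circ f^*p\circ e.$$
As $e$ is an equivalence, $f^*s\circ f^*p\simeq\mathrm{id}$. Also $ps=\mathrm{id}$. So $f^*p$ is an equivalence, and hence so is $c$. ∎

## 4. Sufficiency

*Proof of (1)⇒(2).* Let $\Gamma$, $A\in\mathrm{Ty}(\Gamma)$ and $B\in\mathrm{Ty}(\Gamma.A)$ be homotopical. Fix $w:i\to j$ in $W$, and keep the notation of §3. We must show that the comparison map of $\Pi[A,B]$ at $w$ is an equivalence.

As in the proof of [KL, Proposition 5.13], restrict to $J$ and reindex along the canonical map $\underline{\Gamma_i}\to\Gamma|_J$. Here underlining denotes a constant diagram. The extensions $A$, $A.B$ and $\Pi[A,B]$ become Reedy fibrant diagrams
$$X,\ Y,\ Q:\ J\to\mathcal E:=\mathbf C(\Gamma_i),$$
with a Reedy fibration $Y\to X$.

The structure maps of $X$ and $Y$ are reindexings of comparison maps. So $X$ and $Y$ are constructible by Lemma 3.4. The map we must study is $Q(\theta)$, where $\theta:\mathrm{id}_i\to w$ is the unique arrow in $J$.

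By (F2) and $(*)$, the diagram $Q$ represents $T\mapsto\{T\times X\to Y\text{ over }X\}$. Hence
$$Q\cong 1\times_{X^X}Y^X,$$
where $1\to X^X$ names the identity. The map $Y^X\to X^X$ is a Reedy fibration by (F5), so this is levelwise a pullback of a fibration. By the gluing lemma in $\mathcal E$, it suffices to show that $F^X(\theta)$ is an equivalence for $F=X$ and $F=Y$.

Let $Z\in\mathcal E$. Choose a levelwise equivalence $\underline Z\to T$ with $T$ Reedy fibrant. The constant diagram functor is left adjoint to evaluation at the initial object, and $-\times X$ is left adjoint to $(-)^X$. All four functors preserve equivalences, so both adjunctions descend to homotopy categories. Using (F6), we get
$$[Z,F^X(\mathrm{id}_i)]\cong[T,F^X]\cong[T\times X,F].$$

The functor $u$ sends the initial object of $J'$ to $w$, and $u^*$ preserves exponentials. So likewise
$$[Z,F^X(w)]\cong[u^*T,u^*(F^X)]\cong[u^*(T\times X),u^*F].$$

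Under these bijections, composition with $F^X(\theta)$ becomes $u^*$. Both $T\times X$ and $F$ are constructible, so this map is bijective by Corollary 3.2. By the Yoneda lemma and (F1), $F^X(\theta)$ is an equivalence.

Thus $\Pi[A,B]$ is homotopical. The term formers and function extensionality restrict to $\mathbf C^I_W$, because it is full and closed under identity types. ∎

The implications (2)⇒(3)⇒(4) are immediate once $\mathbf T$ has been constructed.

## 5. Necessity

### 5.1. The test model

We construct a model whose homotopy theory is that of spaces, but in which homotopically empty objects detect isomorphisms.

Let $G=\mathbb Z/2$, and let $\mathcal M$ be the category of simplicial sets with a $G$-action. Ordinary simplicial sets are given the trivial action. Call a map $f$:

- a *cofibration* if it is a monomorphism;
- a *weak equivalence* if the map of fixed points $f^G$ is one;
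- a *fibration* if $f^G$ is a Kan fibration and the underlying map of $f$ is a trivial Kan fibration.

**Lemma 5.1.** *This is a right proper model structure.*

*Proof.* Take as generating cofibrations
$$\partial\Delta^n\to\Delta^n,\qquad G\times\partial\Delta^n\to G\times\Delta^n,$$
and as generating trivial cofibrations
$$\Lambda^n_k\to\Delta^n,\qquad G\times\partial\Delta^n\to G\times\Delta^n.$$
The first set generates the monomorphisms. The right lifting property against the second set characterizes the fibrations. The right lifting property against the first characterizes the fibrations that are weak equivalences.

Attaching a free cell leaves the fixed points unchanged. Filling a horn changes them by an anodyne extension. Hence relative cell complexes of the second set are monomorphisms and weak equivalences, and the recognition theorem [Ho, Theorem 2.1.19] applies.

Right properness holds because $(-)^G$ preserves pullbacks and fibrations. ∎

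The category $\mathcal M$ is a presheaf topos, and its cofibrations are the monomorphisms. Its fibrant objects therefore form a type-theoretic fibration category with function extensionality [Sh, §§2, 5]. The local universes construction [LW] gives a CwA $\mathbf T$ on the fibrant objects, with $\mathsf{Id}$- and $\Pi_{\rm ext}$-types. Its dependent projections are, up to isomorphism, the fibrations.

Every context of $\mathbf T$ is cofibrant and is isomorphic to an extension of $1$. So the equivalences of $\mathbf T$ are exactly the weak equivalences of $\mathcal M$ between fibrant objects.

On $\mathcal M^I$ and $\mathbf{sSet}^I$ we use the Reedy model structures. Since $I$ is inverse, their cofibrations and weak equivalences are levelwise.

### 5.2. Proof of (4)⇒(5)

Let $B\to A\to\Gamma\to1$ be as in (5).

**Step 1: lift the data to $\mathcal M$.** Suppose that $X\in\mathbf{sSet}^I$, that $Y'\in\mathcal M^I$, and that $X\to(Y')^G$ is a Reedy fibration. Apply the small object argument to the maps $G\times m$, where $m$ ranges over generating monomorphisms of $\mathbf{sSet}^I$. This gives a factorization $X\to X'\to Y'$ such that $(X')^G=X$ and the underlying map of $X'\to Y'$ is a Reedy trivial fibration. Taking fixed points and forgetting the action both preserve matching objects. So $X'\to Y'$ is a Reedy fibration in $\mathcal M^I$.

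Applying this three times gives Reedy fibrations $B'\to A'\to\Gamma'\to1$ whose fixed points are the given data. These diagrams are homotopical. Up to isomorphism, they are a context and two successive types of $\mathbf T^I_W$ [KL, Proposition 3.23].

Let $Q=\Pi_{A'}B'$ be the dependent product in the topos $\mathcal M^I$. By right properness, pullback along $A'\to\Gamma'$ preserves trivial cofibrations. Hence $Q\to\Gamma'$ is a Reedy fibration, and $Q$ is levelwise fibrant.

**Step 2: $Q$ is homotopical.** Let $P\to\Gamma'$ be the Π-type supplied by (4). Its evaluation map transposes to a map $c:P\to Q$ over $\Gamma'$. By $(*)$, the map
$$\mathrm{Hom}(\Delta,P)\to\mathrm{Hom}(\Delta,Q)$$
is bijective for every context $\Delta$ of $\mathbf T^I_W$.

Let $EG$ be a contractible Kan complex with free $G$-action. It is fibrant in $\mathcal M$. The diagrams $P\times EG$ and $Q\times EG$ are levelwise fibrant and have no fixed points, so they are contexts of $\mathbf T^I_W$. The Yoneda lemma, applied in the full subcategory on these two objects, shows that $c\times EG$ is an isomorphism.

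Since $EG$ is nonempty in each degree, $c$ is an isomorphism. As $P$ is homotopical, so is $Q$.

**Step 3: take fixed points.** We claim that the restriction map $Q^G\to\Pi_AB$ is a trivial fibration. Consider a lifting problem against a monomorphism $D_0\to D$ of $\mathbf{sSet}^I$. It transposes to a lifting problem of
$$(D_0\times_{\Gamma'}A')\cup(D\times_\Gamma A)\ \hookrightarrow\ D\times_{\Gamma'}A'$$
against $B'\to A'$. This inclusion is an isomorphism on fixed points, so it is a trivial cofibration and the lift exists.

Thus $\Pi_AB$ is levelwise equivalent to the homotopical diagram $Q^G$. ∎

### 5.3. Proof of (5)⇒(1)

Fix a stratum $S$. Let $S^+$ be the set of objects $k$ such that $s\preceq k$ for $s\in S$. Both $S^+$ and $S^+\setminus S$ are closed under outgoing morphisms of $\mathcal H$.

**Condition (E2).** Let $Z$ be a Kan complex, and put $R(k)=\mathrm{Map}(N(k/S),Z)$. For any diagram $X$ we have
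$$\mathrm{Hom}(X,R)\cong\mathrm{Hom}(hX,Z),\qquad (hX)_n=\coprod_{s_0\to\dots\to s_n\text{ in }S}X(s_0)_n.$$
Here $hX$ is the Bousfield–Kan homotopy colimit of $X|_S$. The functor $h$ preserves monomorphisms and weak equivalences, so $R$ is Reedy fibrant.

Let $A(k)$ be a point for $k\in S^+$ and empty otherwise. Put $B=A\times R$. Every map of discrete diagrams is a Reedy fibration, so $B\to A\to1$ are Reedy fibrations. The diagram $A$ is homotopical.

The diagram $B$ is homotopical too. For $k\in S$, the category $k/S$ has an initial object, so $B$ sends all arrows of $S$ to weak equivalences. On $S^+\setminus S$ it is a point, and elsewhere it is empty.

By (5), the diagram $\Pi_AB=R^A$ is homotopical. But $h(X\times A)=hX$ for all $X$, so $R^A\cong R$. Therefore, for $w:i\to j$ in $W$, the map
$$\mathrm{Map}(N(i/S),Z)\to\mathrm{Map}(N(j/S),Z)$$
is a weak equivalence. Since $Z$ was arbitrary, (E2) follows.

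**Condition (E1).** By well-foundedness, choose $m\in S$ with no non-identity arrow of $I$ to an object of $S$.

*Claim.* Let $f:A\to\Gamma$ be a map of functors $\mathcal H\to\mathbf{Set}$, and let $B\subseteq A$ be a subfunctor. Suppose $x\in\Gamma(m)$ satisfies $f^{-1}(x)\subseteq B(m)$. Then $f^{-1}(\varphi x)\subseteq B(k)$ for every $\varphi:m\to k$ in $\mathcal H$ with $k\in S$.

To prove the claim, enlarge $B$ so that it equals $A$ on $S^+\setminus S$. It remains a subfunctor and is unchanged on $S$. Regard the three functors as discrete homotopical $I$-diagrams. Their dependent product is the subdiagram $P\subseteq\Gamma$ given by
$$P(l)=\{y\in\Gamma(l): f^{-1}(\alpha y)\subseteq B(l')\text{ for all }\alpha:l\to l'\text{ in }I\}.$$
Every non-identity arrow out of $m$ lands in $S^+\setminus S$, so $x\in P(m)$. By (5), $P$ sends $W$ to bijections. It is therefore a subfunctor of $\Gamma$ on $\mathcal H$. So $\varphi x\in P(k)$, which proves the claim.

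Let $e\in\mathcal H(m,m)$. Apply the claim with $\Gamma=\mathcal H(m,-)$, with $A\subseteq\Gamma$ the subfunctor of morphisms of the form $ge$, and with $B=\varnothing$. If $\mathrm{id}_m\notin A(m)$, the claim gives $e\notin A(m)$, which is false. So every $e$ has a left inverse, and $\mathcal H(m,m)$ is a group.

Now let $k\in S$. Apply the claim with $\Gamma=1$, with $A=\mathcal H(k,-)$, and with $B$ the subfunctor of morphisms factoring through $m$. Since $B(m)=A(m)$, we get $\mathrm{id}_k=rs$ for some $s:k\to m$ and $r:m\to k$. The idempotent $sr$ lies in a group, so it is the identity. Hence $k\cong m$ in $\mathcal H$.

The full subcategory of $\mathcal H$ on $S$ is therefore a groupoid. This gives (E1) and completes the proof of Theorem A. ∎

## 6. Universes

We now prove Theorem B. We use standard type-theoretic facts about equivalences and propositions [HoTT, Chapters 2–4]. In particular, a universe is univalent exactly when $\sum_{b:U}(\mathrm{El}\,a\simeq\mathrm{El}\,b)$ is contractible for $a:U$. Where convenient, we collapse extensions into single types using unit and Σ-types.

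Call a Reedy type **componentwise small** if all its components are $U$-small. By (F2), such types are closed under the four type formers.

### Step 1: Reedy propositions

Let $\Delta$ be a diagram, and let $P_i\in\mathrm{Ty}(\Delta_i)$ be propositions. Define a Reedy type $\langle P\rangle$ by taking its component at $i$ to be the weakening of $P_i$.

The extension $\langle P\rangle_{\mathbf yi}$ is a finite product of propositions. So $\Delta.\langle P\rangle.\langle P\rangle\to\Delta.\langle P\rangle$ is a levelwise equivalence. By (F3), $\langle P\rangle$ is a proposition in $\mathbf C^I$.

By Reedy induction, a reindexing $f^*\langle P\rangle$ has a section if and only if every $f_i^*P_i$ has one.

### Step 2: a universe for all diagrams

This step is Shulman's construction [Sh], adapted to strict Reedy types. Define $U^\circ$ and $\mathrm{El}^\circ$ by simultaneous induction.

Suppose they are given below $i$. Then $M_iU^\circ$ is defined, and it carries the Reedy limit $\mathrm{El}^\circ_{\partial i}$. Put
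$$U^\circ_i=\Pi[\mathrm{El}^\circ_{\partial i},U],\qquad
\mathrm{El}^\circ_i=\mathrm{El}(b_i\,x)\quad\text{for } b_i:U^\circ_i,\ x:\mathrm{El}^\circ_{\partial i}.$$

Every reindexing of $\mathrm{El}^\circ$ is componentwise small. Conversely, suppose $A_i=c_i^*\mathrm{El}$ for all $i$. Define $a:\Gamma\to1.U^\circ$ inductively by $a_i=(M_ia,\lambda c_i)$. The β-rule gives $a^*\mathrm{El}^\circ=A$. So the $U^\circ$-small types are exactly the componentwise small ones.

We check that $U^\circ$ is univalent. Work in the context
$$a,b:U^\circ,\quad f:A\to B,\qquad\text{where }A=\mathrm{El}^\circ a,\ B=\mathrm{El}^\circ b.$$
Let $P_i$ state that $f_i:A_{\mathbf yi}\to B_{\mathbf yi}$ is an equivalence. By Step 1 and (F3), the propositions $\langle P\rangle$ and $\mathrm{isEquiv}(f)$ imply each other, so they are equivalent.

It therefore suffices to show that the extension $T=(b,f,\langle P\rangle)$ of the context $(a:U^\circ)$ is contractible. By (F3), we need only check that its relative component over each $M_iT$ is contractible.

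In the context $M_iT$, the Reedy limit $f_\partial:A_{\partial i}\to B_{\partial i}$ is an equivalence, again by (F3). By (F2), the relative component is
$$\sum_{b_i:B_{\partial i}\to U}\ \ \sum_{\varphi:\prod_{x}(A_i(x)\to\mathrm{El}(b_i(f_\partial x)))}\mathrm{isEquiv}\big((x,y)\mapsto(f_\partial x,\varphi\,x\,y)\big).$$
Since $f_\partial$ is an equivalence, the last factor is equivalent to $\prod_x\mathrm{isEquiv}(\varphi\,x)$. For the same reason, $b_i\mapsto b_i\circ f_\partial$ is an equivalence. So the displayed type is equivalent to
$$\prod_{x:A_{\partial i}}\ \sum_{c:U}\big(A_i(x)\simeq\mathrm{El}\,c\big).$$
This is contractible by univalence of $U$ and function extensionality.

### Step 3: the subuniverse $V$

Let $H_i\in\mathrm{Ty}((1.U^\circ)_i)$ state that the comparison map of $\mathrm{El}^\circ$ is an equivalence at each of the finitely many horizontal arrows out of $i$. Put
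$$V=\Sigma[U^\circ,\langle H\rangle],$$
and let $\mathrm{El}_V$ be the reindexing of $\mathrm{El}^\circ$ along the first projection. As a subtype of a univalent universe, $V$ is univalent in $\mathbf C^I$.

By Steps 1 and 2, a Reedy type is $V$-small exactly when it is componentwise small and its comparison maps at horizontal arrows are equivalences. Over a homotopical diagram, Lemma 3.4 shows that this means componentwise small and homotopical.

### Step 4: $V$ is homotopical

In this step write $V_k$ for the total object $(1.V)_k$ of $\mathbf C(1)$. Fix $w:i\to j$ in $W$, with $u:J'\to J$ as in §3. Fix $Z\in\mathbf C(1)$, and put $\mathcal E=\mathbf C(Z)$. By the Yoneda lemma and (F1), it suffices to prove that
$$[Z,V_i]\to[Z,V_j]\tag{$**$}$$
is bijective.

A map $z:Z\to V_i$ corresponds to a map $\hat z:\underline Z\to(1.V)|_J$. Let $X_z=\hat z^*(\mathrm{El}_V|_J)$, regarded as a diagram in $\mathcal E^J_R$. The inductive arguments of Steps 1–3 apply to the restrictions to $J$. They show that the types $X_z$ are exactly the componentwise small, constructible Reedy types over $\underline Z$. The same holds for $J'$, and $u^*X_z=X_{V_w\circ z}$.

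*Claim.* We have $z\simeq z'$ if and only if $X_z\cong X_{z'}$ in $\mathrm{Ho}(\mathcal E^J)$. The same holds for $J'$.

By (F3), $(1.V.V.\mathsf{Id}_V)_i$ is a path object for $V_i$. So $z\simeq z'$ exactly when $(\hat z,\hat z')$ lifts to $(1.V.V.\mathsf{Id}_V)|_J$. Restriction preserves univalence by (F2). Hence such a lift exists exactly when $X_z$ and $X_{z'}$ are equivalent types over $\underline Z$. By (F3), (F5) and (F6), this holds exactly when they are isomorphic in $\mathrm{Ho}(\mathcal E^J)$. This proves the claim.

Injectivity of $(**)$ follows from the claim and Corollary 3.2.

For surjectivity, let $y:Z\to V_j$. By Corollary 3.2, there is a constructible $X:J\to\mathcal E$ with $u^*X\cong X_y$ in the homotopy category. By (E2), every object $\alpha$ of $J$ is joined by a zigzag of marked arrows to an object in the image of $u$. So every $X(\alpha)$ is equivalent to a value of $X_y$, and hence to a single $U$-small type over $Z$.

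We construct by induction a componentwise small Reedy type $A$ over $\underline Z$ and a levelwise equivalence $X\to A$. At stage $\alpha$ we have a map $g:X(\alpha)\to M_\alpha A$, whose target is an extension of $Z$ by small types. Choose an equivalence $e:D\to X(\alpha)$ with $D$ small, and put
$$A_\alpha(m)=\sum_{d:D}\mathsf{Id}(g(e\,d),m).$$
This type is small because $U$ is closed. Its total object is equivalent to $X(\alpha)$, compatibly up to homotopy with the maps to $M_\alpha A$. Homotopy lifting gives an equivalence $X(\alpha)\to M_\alpha A.A_\alpha$ lying strictly over $g$. This completes the induction.

The type $A$ is constructible, so $A=X_z$ for some $z$. Then $u^*X_z\cong X_y$, and the claim gives $V_w\circ z\simeq y$. So $(**)$ is bijective.

### Step 5: conclusion

Both $V$ and $\mathrm{El}_V$ belong to $\mathbf C^I_W$. By Theorem A and (F4), this full sub-CwA is closed under all four type formers. So the witness of univalence from Step 3 lies in it.

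The $V$-small types in $\mathbf C^I_W$ are the componentwise small homotopical types. Both properties are preserved by the four type formers, so $V$ is closed.

Finally, suppose $U\in U'$. Then the types $U^\circ_i$ and $H_i$ are $U'$-small. So $V$ is componentwise $U'$-small and homotopical, that is, $V'$-small. Every $V$-small type is $V'$-small by the same characterization. This proves Theorem B. ∎

## 7. Examples and undecidability

Suppose $W$ consists of the arrows sent to identities by a functor $p:I\to B$ to an inverse category. Then the strata are the connected components of the fibres of $p$. The horizontal arrows are exactly those in $W$, so (E1) is automatic.

**Example 7.1.** If $p$ is a Grothendieck opfibration, then $(I,W)$ is equisingular. Indeed, $i/p^{-1}(b)$ is a disjoint union of categories indexed by the arrows $p(i)\to b$. Each of these has an initial object, namely an opcartesian lift. Precomposition with an arrow of $W$ respects the indexing, which gives (E2).

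The case $B=1$ is the hypothesis of [KL]. The case $p=\mathrm{id}$ is that of [Sh].

**Example 7.2.** Let $K$ be a finite simplicial complex, and let $F$ be its poset of nonempty faces. Form a poset $I_K$ by adjoining to $F$ three objects $t,a,b$, with arrows
$$t\to a,\qquad t\to b,\qquad a\to\sigma,\qquad b\to\sigma\qquad(\sigma\in F).$$
Let $W$ consist of the arrows within $\{t,a\}$ and the arrows within $S=\{b\}\cup F$. These two sets are the strata, and (E1) holds.

With one exception, each instance of (E2) compares two empty categories or two categories with initial objects. The exception is
$$F\cong a/S\longrightarrow t/S\cong S,$$
whose target has the initial object $b$. Hence **$I_K$ is equisingular if and only if $K$ is contractible.**

For $K=\varnothing$, this is the span of [KL, Example 5.10]. Theorem A shows that the homotopical diagrams of this shape in $\mathbf T$ have no $\Pi_\eta$-structure. For Π-types with the η-rule, this confirms the expectation in [KL, Remark 7.4(3)].

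No $I_K$ satisfies the condition of [KLi1]. The arrow $t\to a$ is in $W$, while $t\to b$ is not in $W$ and does not factor through it. So every contractible $K$ gives a shape that is covered by Theorems A and B but not by that condition.

*Proof of Corollary C.* The homotopical poset $I_K$ is computable from $K$. By a theorem of Novikov, contractibility of finite simplicial complexes is undecidable; see [Ta, Appendix]. Now apply Example 7.2 and Theorem A. ∎

## References

- **[AKL]** J. Avigad, K. Kapulkin, P. LeF. Lumsdaine, *Homotopy limits in type theory*, Math. Structures Comput. Sci. 25 (2015), 1040–1070.
- **[Ci]** D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.
- **[FKL]** M. Fiore, K. Kapulkin, Y. Li, *Logical structure on inverse functor categories*, arXiv:2410.11728.
- **[Ho]** M. Hovey, *Model Categories*, American Mathematical Society, 1999.
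- **[HoTT]** The Univalent Foundations Program, *Homotopy Type Theory: Univalent Foundations of Mathematics*, Institute for Advanced Study, 2013.
- **[KL]** K. Kapulkin, P. LeF. Lumsdaine, *Homotopical inverse diagrams in categories with attributes*, J. Pure Appl. Algebra 225 (2021); arXiv:1808.01816.
- **[KL18]** K. Kapulkin, P. LeF. Lumsdaine, *The homotopy theory of type theories*, Adv. Math. 337 (2018), 1–38.
- **[KLi1]** K. Kapulkin, Y. Li, *Pushforwards in inverse homotopical diagrams*, arXiv:2506.04472.
- **[KLi2]** K. Kapulkin, Y. Li, *(Pointed) univalence in universe category models of type theory*, arXiv:2512.16697.
- **[LW]** P. LeF. Lumsdaine, M. A. Warren, *The local universes model: an overlooked coherence construction for dependent type theories*, ACM Trans. Comput. Log. 16 (2015), Art. 23.
- **[MG]** A. Mazel-Gee, *The universality of the Rezk nerve*, Algebr. Geom. Topol. 19 (2019); arXiv:1510.03150.
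- **[Q]** D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. 341, Springer, 1973, 85–147.
- **[Sh]** M. Shulman, *Univalence for inverse diagrams and homotopy canonicity*, Math. Structures Comput. Sci. 25 (2015), 1203–1277.
- **[Ta]** M. Tancer, *Recognition of collapsible complexes is NP-complete*, Discrete Comput. Geom. 55 (2016); arXiv:1211.6254.
- **[TTS]** N. Tabareau, É. Tanter, M. Sozeau, *Equivalences for free: univalent parametricity for effective transport*, Proc. ACM Program. Lang. 2 (ICFP), 2018.
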